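\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\mathbf{e}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\GL}{GL}

\title[M\"obius Orbits at Prime Times]{A Short Proof of Cancellation along Orbits of the M\"obius Transformation at Prime Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'erai and Shparlinski obtained a power saving for exponential sums taken at prime times along an orbit of the map $x\mapsto (ax+b)/(cx+d)$ modulo a prime $p$, provided that the period is at least $p^{3/4+\eps}$. We give a short proof in which the only non-elementary ingredient is the Weil bound for rational functions. It applies to all periods of size at least $p^{1/2+\eps}$, a range which they reached under the Generalised Riemann Hypothesis.
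\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $\F_p$ denote the field of residues modulo a large prime $p$. A matrix
\begin{equation}
\label{eq:A}
A=\begin{pmatrix} a&b\\ c&d\end{pmatrix}\in\GL_2(\F_p)
\end{equation}
defines the M\"obius transformation
$$
\psi(x)=\frac{ax+b}{cx+d}.
$$
With the usual convention that $\psi(-d/c)=a/c$ when $c\ne0$, see~\cite{AbSh,MeSh2}, this is a permutation of $\F_p$. Hence for every $u_0\in\F_p$ the orbit
\begin{equation}
\label{eq:orbit}
u_n=\psi(u_{n-1}),\qquad n=1,2,\ldots,
\end{equation}
is purely periodic, and its least period $t$ is at most $p$.

Such orbits serve as pseudorandom number generators, which has led to bounds for exponential sums over their consecutive terms, see~\cite{NiSh}. Sums weighted by the M\"obius function are treated in~\cite{AbSh}, and sums over smooth times in~\cite{MeSh2}. Our subject is the sums
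$$
T_h(N)=\sum_{\substack{\ell\le N\\ \ell~\mathrm{prime}}}\ep(hu_\ell),
\qquad \ep(z)=\exp(2\pi i z/p).
$$
For the linear map $x\mapsto gx$ they have been studied in~\cite{BCFS,BFGS2,Bou}.

Suppose that $A$ has distinct eigenvalues. M\'erai and Shparlinski~\cite[Theorem~1.1]{MeSh1} have shown that for each $\eps>0$ there is a constant $B$ such that, for any $C>B$ and large $p$,
\begin{equation}
\label{eq:MS}
\max_{h\in\F_p^*}|T_h(N)|\le Np^{-\eta}
\qquad\text{if } t\ge p^{3/4+\eps}\text{ and } p^B\le N\le p^C,
\end{equation}
where $\eta=\eta(C,\eps)>0$. Under the Generalised Riemann Hypothesis they lower $3/4$ to $1/2$, see~\cite[Section~5]{MeSh1}.

\subsection{Our result and approach}
We prove~\eqref{eq:MS} in the following stronger form.

\begin{theorem}
\label{thm:main}
Let $\eps>0$ and let $p$ be sufficiently large in terms of $\eps$. Suppose that the matrix~\eqref{eq:A} has two distinct eigenvalues in $\F_{p^2}$ and that the orbit~\eqref{eq:orbit} has period $t\ge p^{1/2+\eps}$. Then for every $N\ge t^6$ we have
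$$
\max_{h\in\F_p^*}|T_h(N)|\le Np^{-\eps/125}.
$$
\end{theorem}

Since $t\le p$, the case $\eps=1/4$ already gives~\eqref{eq:MS}, with $B=6$ and $\eta=1/500$ for every $C$.

The bilinear bound of~\cite{MeSh1} is nontrivial only when one variable is short. For this reason the proof there uses the Heath-Brown identity with many variables and distinguishes four cases according to their sizes. One case needs the equidistribution of long products modulo $t$, which comes from the Burgess bound.

All of this can be avoided, because a bound with one short variable implies a bound with two long ones. Indeed, a sum over all $m,n$ modulo $t$ does not change when $n$ is replaced by $nr$ with $\gcd(r,t)=1$, and averaging over small $r$ creates a short variable. We can then use the Vaughan identity, cutting its bilinear part into $t\times t$ squares, and no case analysis is needed.

This averaging is not new. It comes from the work of Garaev~\cite{Gar} and of Garaev and Karatsuba~\cite{GarKar} on sums with $g^{mn}$, where it is likewise followed by a moment estimate and the Weil bound. For elliptic curves see~\cite{AhSh,BFGS1}. The passage from such bilinear bounds to primes follows the pattern of~\cite{BCFS,BFGS1,BFGS2}. Our contribution is to carry this scheme over to M\"obius orbits, and to do so with complete sums of additive characters only. Thus we also dispense with the bounds for incomplete sums that~\cite{MeSh1} takes from~\cite{AbSh}, which rest on estimates of mixed character sums over $\F_p^*$ and over the norm one subgroup of $\F_{p^2}^*$.

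\subsection{Notation}
The constants implied by $O$, $\ll$ and $\gg$ depend at most on $\eps$. The letter $\ell$ denotes a prime, and $k,m,n,r$ denote positive integers unless another range is given. We write $\mu$ and $\Lambda$ for the M\"obius and von Mangoldt functions and $*$ for the Dirichlet convolution. About the number $\pi(X)$ of primes up to $X\ge2$ we use only the Chebyshev bounds $X/\log X\ll\pi(X)\ll X/\log X$.

\section{Tools from analytic number theory}

\subsection{The Weil bound}
We use the following classical estimate, see~\cite[Theorem~2]{MoMo}.

\begin{lemma}
\label{lem:Weil}
Let $P,Q\in\F_p[X]$, $Q\ne0$, have degrees at most $D$, and suppose that $P/Q$ is not constant. Then
$$
\sum_{\substack{x\in\F_p\\ Q(x)\ne0}}\ep\bigl(P(x)/Q(x)\bigr)\ll Dp^{1/2}.
$$
\end{lemma}

The customary hypothesis that $P/Q$ is not of the form $H^p-H$ with $H\in\overline{\F}_p(X)$ holds automatically if $D<p$, and for $D\ge p$ the bound is trivial.

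\subsection{The Vaughan identity}
For an arithmetic function $g$, let $g_{\le U}$ and $g_{>U}$ be its restrictions to $n\le U$ and to $n>U$, extended by zero. The next identity is due to Vaughan~\cite{Vau}.

\begin{lemma}
\label{lem:Vau}
For any $U\ge1$ we have
$$
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1.
$$
\end{lemma}

\begin{proof}
By M\"obius inversion the last term is $\Lambda_{>U}-\mu_{\le U}*\Lambda_{>U}*1$. Now substitute $\Lambda_{>U}*1=\log-\Lambda_{\le U}*1$.
\end{proof}

\section{Exponential sums}

From now on $p$, $A$ and $t$ are as in Theorem~\ref{thm:main}, and $h\in\F_p^*$.

\subsection{Single sums}
Let matrices act on the projective line $\F_p\cup\{\infty\}$, put $v_n=A^n(u_0)$ for $n\ge0$, and let $\tau$ be the least period of this sequence. The orbit~\eqref{eq:orbit} is obtained from $(v_n)$ by deleting the terms equal to $\infty$, of which each period has at most one. Hence $\tau\in\{t,t+1\}$ and
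\begin{equation}
\label{eq:sigma}
u_n=v_{n+\sigma(n)},
\end{equation}
where $\sigma(n)$, the number of terms deleted before $u_n$, is nondecreasing and satisfies $0\le\sigma(rt)\le r$. Inside exponential sums we read the value $\infty$ as $0$.

The following is a version of~\cite[Lemma~5.3]{AbSh} for complete sums with several terms.

\begin{lemma}
\label{lem:single}
For any integers $i_1,\ldots,i_M\ge0$ and any $h_1,\ldots,h_M\in\F_p$, not all zero, we have
$$
\sum_{n=1}^{\tau}\ep\left(\sum_{r=1}^M h_rv_{rn+i_r}\right)\ll M^2p^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $S$ denote the sum. As $t>1$, the column vector $\bu=(u_0,1)$ is not an eigenvector of $A$. Thus $\bu=\bw_1+\bw_2$ with nonzero eigenvectors $\bw_j=(y_j,z_j)$ belonging to the eigenvalues $\lambda_1\ne\lambda_2$. Since $z_1+z_2=1$, we may assume that $z_2\ne0$.

The vector $A^n\bu$ is proportional to $\bu$ exactly when $\lambda_1^n=\lambda_2^n$, that is, when $A^n$ is scalar. So $\tau$ is the order of $A$ in the group $\cG=\F_p[A]^*/\F_p^*$. This group is cyclic, because $\F_p[A]$ is isomorphic to $\F_p\times\F_p$ or to $\F_{p^2}$. Put $s=\#\cG/\tau$. As $G$ runs through $\cG$, the power $G^s$ runs $s$ times through the subgroup generated by $A$, whence
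$$
sS=\sum_{G\in\cG}\ep\left(\sum_{r=1}^M h_r\,(A^{i_r}G^{rs})(u_0)\right).
$$

The elements of $\cG$ are represented, once each, by the identity matrix $I$ and the matrices $xI+A$, $x\in\F_p$, with at most two singular ones left out. Let $P_r,Q_r\in\F_p[X]$, of degrees at most $rs$, be the two coordinates of
$$
A^{i_r}(XI+A)^{rs}\bu
=\lambda_1^{i_r}(X+\lambda_1)^{rs}\bw_1+\lambda_2^{i_r}(X+\lambda_2)^{rs}\bw_2.
$$
Then $Q_r(-\lambda_1)\ne0$, and the function
$$
\frac{P_r}{Q_r}-\frac{y_2}{z_2}
=\frac{(y_1z_2-y_2z_1)\lambda_1^{i_r}(X+\lambda_1)^{rs}}{z_2Q_r}
$$
vanishes at $-\lambda_1$ to order exactly $rs$. These orders are distinct, so $F=\sum_{r\le M}h_rP_r/Q_r$ is not constant. Its denominator $Q=Q_1\cdots Q_M$ and the corresponding numerator have degrees at most $sM^2$. By Lemma~\ref{lem:Weil},
$$
sS=\sum_{\substack{x\in\F_p\\ Q(x)\ne0}}\ep(F(x))+O(sM^2)\ll sM^2p^{1/2},
$$
as required.
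\end{proof}

\subsection{Double sums with a short variable}
We use the sixth moment, which saves enough to pay for the shifts in~\eqref{eq:sigma}.

\begin{lemma}
\label{lem:short}
Let $M$ be a positive integer with $M^5\le tp^{-1/2}$. For any complex numbers $\gamma_r$ with $|\gamma_r|\le1$ we have
$$
\sum_{n=1}^t\left|\sum_{r=1}^M\gamma_r\,\ep(hu_{rn})\right|\ll tM^{5/6}.
$$
\end{lemma}

\begin{proof}
For $1\le n\le t$ the entries of $(\sigma(n),\sigma(2n),\ldots,\sigma(Mn))$ are integers in $[0,M]$ and are nondecreasing in $n$. So this vector takes at most $M^2+1$ values. Group the $n$ accordingly, and extend the sum over each group to all $n\le\tau$ by positivity. For one of these values $(i_1,\ldots,i_M)$ we get from~\eqref{eq:sigma} that
\begin{equation}
\label{eq:sixth}
\sum_{n=1}^t\left|\sum_{r=1}^M\gamma_r\,\ep(hu_{rn})\right|^6
\ll M^2\sum_{n=1}^{\tau}\left|\sum_{r=1}^M\gamma_r\,\ep(hv_{rn+i_r})\right|^6.
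\end{equation}
Expand the sixth power on the right as a sum over $r_1,\ldots,r_6\le M$. There are at most $6M^3$ tuples in which $(r_4,r_5,r_6)$ is a permutation of $(r_1,r_2,r_3)$, and each contributes at most $\tau$. Since $p>3$, Lemma~\ref{lem:single} applies to every other tuple. Hence~\eqref{eq:sixth} is
$$
\ll M^2\left(M^3\tau+M^8p^{1/2}\right)\ll M^5t,
$$
and the H\"older inequality finishes the proof.
\end{proof}

\subsection{Bilinear sums}
Put
$$
\delta=p^{-\eps/31}
\qquad\text{and}\qquad
f(n)=\begin{cases}\ep(hu_n)&\text{if }\gcd(n,t)=1,\\ 0&\text{otherwise.}\end{cases}
$$
Note that $f$ is periodic modulo $t$ and that $1/t\le\delta$. The next lemma is the main step.

\begin{lemma}
\label{lem:complete}
For any $k\ge1$ and any complex numbers $\alpha_m,\beta_n$ of modulus at most $1$ we have
$$
\sum_{m=1}^tf(km)\ll\delta t
\qquad\text{and}\qquad
\sum_{m,n=1}^t\alpha_m\beta_nf(kmn)\ll\delta t^2.
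$$
\end{lemma}

\begin{proof}
Let $M=\lfloor p^{\eps/5}\rfloor$ and let $\cR$ be the set of $r\le M$ coprime to $t$. As $t$ has $O(\log p)$ prime factors, $\#\cR\ge\pi(M)-O(\log p)\gg M/\log p$. For all $k$ and all $|\gamma_r|\le1$ we have
\begin{equation}
\label{eq:average}
\frac1{\#\cR}\sum_{m=1}^t\left|\sum_{r\in\cR}\gamma_rf(kmr)\right|
\ll tM^{-1/6}\log p\ll\delta t.
\end{equation}
Indeed, the left side vanishes if $\gcd(k,t)>1$. Otherwise $km$ runs through all residues modulo $t$, and Lemma~\ref{lem:short} applies, with $\gamma_r=0$ for $r\notin\cR$.

Multiplication by $r\in\cR$ permutes the residues modulo $t$. In the first sum of the lemma, replace $m$ by $mr$, average over $r\in\cR$ and use~\eqref{eq:average} with $\gamma_r=1$. In the second, extend $\beta_n$ periodically, replace $n$ by $nr$ and average to get
$$
\sum_{m,n=1}^t\alpha_m\beta_nf(kmn)
=\sum_{n=1}^t\frac1{\#\cR}\sum_{m=1}^t\alpha_m\sum_{r\in\cR}\beta_{nr}f(kmnr).
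$$
For each $n$ now use~\eqref{eq:average} with $kn$ in place of $k$ and $\gamma_r=\beta_{nr}$.
\end{proof}

We transfer the bilinear bound to the region under a hyperbola.

\begin{lemma}
\label{lem:hyperbola}
For $k$, $\alpha_m$, $\beta_n$ as in Lemma~\ref{lem:complete} and any real $Y\ge1$ we have
$$
\sum_{\substack{m,n>t^2\\ mn\le Y}}\alpha_m\beta_nf(kmn)\ll\delta Y\log(2Y).
$$
\end{lemma}

\begin{proof}
Partition the integer points with $m,n>t^2$ into the squares
$$
it<m\le(i+1)t,\qquad jt<n\le(j+1)t,
$$
indexed by integers $i,j\ge t$. The region $mn\le Y$ has $O(Y\log(2Y))$ points, so it contains $O(Yt^{-2}\log(2Y))$ whole squares. By periodicity and Lemma~\ref{lem:complete}, each of them contributes $O(\delta t^2)$.

A square that lies only partly in the region satisfies
$$
ij<Y/t^2<(i+1)(j+1).
$$
This forces $i,j<Y/t^3$, and it holds for at most one square with a given difference $i-j$. Hence there are $O(Y/t^3)$ such squares. Their total contribution is trivially $O(Y/t)$, which is $O(\delta Y)$.
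\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}
Let $U=t^2$, $L=\log N$ and $1\le X\le N$. Since $N\ge t^6$, we have
\begin{equation}
\label{eq:small}
\max\{t^5,N^{1/2}\}\le N/t\le\delta N.
\end{equation}
Lemma~\ref{lem:Vau} gives
$$
\sum_{n\le X}\Lambda(n)f(n)=W_1-W_2+W_3+O(t^2L),
$$
where
\begin{align*}
W_1&=\sum_{m\le U}\mu(m)\sum_{k\le X/m}f(km)\log k,\\
W_2&=\sum_{m,n\le U}\mu(m)\Lambda(n)\sum_{k\le X/(mn)}f(kmn),\\
W_3&=\sum_{k\le X}\ \sum_{\substack{m,n>U\\ mn\le X/k}}\mu(m)\Lambda(n)f(kmn).
\end{align*}

\subsection{The three sums}
Splitting into full periods and using the first bound of Lemma~\ref{lem:complete}, we see that $\sum_{k\le Y}f(km)\ll\delta Y+t$ for all $m$ and all $Y>0$. Therefore, after removing $\log k$ from $W_1$ by partial summation,
$$
|W_1|+|W_2|\ll L\sum_{m,n\le U}\left(\frac{\delta N}{mn}+t\right)
\ll\delta NL^3+t^5L.
$$
In $W_3$ we have $\Lambda(n)\le L$, so Lemma~\ref{lem:hyperbola} with $Y=X/k$ yields
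$$
W_3\ll L^2\sum_{k\le N}\frac{\delta N}{k}\ll\delta NL^3.
$$

\subsection{Concluding the proof}
Higher prime powers and primes dividing $t$ have total von Mangoldt weight $O(N^{1/2}L)$ up to $N$. In view of~\eqref{eq:small}, we have thus shown that
$$
\sum_{\ell\le X}\ep(hu_\ell)\log\ell\ll\delta NL^3
$$
uniformly for $X\le N$. Partial summation gives $T_h(N)\ll\delta NL^3$. We also have $|T_h(N)|\le\pi(N)\ll N/L$, and so
$$
T_h(N)\ll\left(\delta NL^3\right)^{1/4}(N/L)^{3/4}=Np^{-\eps/124}.
$$
The implied constant depends only on $\eps$, and the theorem follows for large $p$. \qed

\section{Remarks}

If the orbit avoids the pole of $\psi$, then $\sigma=0$, and the second moment suffices in Lemma~\ref{lem:short}. The sixth moment is there to cover orbits through the pole, such as those of the largest period $t=p$. For these, the usual expression in terms of the eigenvalues of $A$ describes $v_n$ rather than $u_n$.

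A zero-free half-plane for all Dirichlet $L$-functions has recently been announced in~\cite{OAI}. Such a result gives a power saving for primes in each reduced class modulo $t$ once $N$ is a large power of $t$. It would therefore reduce~\eqref{eq:MS} to the first bound of Lemma~\ref{lem:complete}, at the cost of a far deeper input. The proof above uses no information about zeros of $L$-functions.

The condition $t\ge p^{1/2+\eps}$ is what allows $M$ to be a power of $p$ in Lemma~\ref{lem:short}. Our argument says nothing about periods below $p^{1/2}$, a problem raised in~\cite{MeSh1,MeSh2}.

\end{document}
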